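\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ch}{Ch}
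\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Bivariant Chern character and Bott periodicity]{The Bivariant Chern
Character of an Equivariant Family and Bott Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Gorokhovsky found a topological formula for the bivariant Chern
character of a family of Dirac-type operators invariant under an
\'etale groupoid, evaluated on the image of Connes' map $\Phi$. We give
a short proof of this formula. It involves no heat kernels or
superconnections, and the only index it needs is that of the Bott
element.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{gor} A.~Gorokhovsky extended Connes' index theorem for \'etale
groupoids \cite{cn94} to actions on fibrations which need not be
proper. For such an action the index of an invariant family is replaced
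by its bivariant Chern character in the sense of V.~Nistor
\cite{ni91,ni93}. The purpose of this paper is to deduce Gorokhovsky's
theorem from Bott periodicity.

The setting is that of \cite{gor}. An \'etale groupoid $G$ with unit
space $B$ acts on a fibration $\pi:P\to B$, whose fibers have even
dimension $n$. The fibers carry a $G$-invariant orientation and
$G$-invariant complete Riemannian metrics, and $D$ is an invariant
family of Dirac-type operators on an equivariant $\Zb_2$-graded
Clifford module $\ce$. No properness, freeness or compactness is
assumed. Manifolds are paracompact and Hausdorff. For $G$ the Hausdorff
property is implicit in \cite{gor}: the map $\Phi$ restricts functions
to the unit space, which therefore has to be closed.

The theorem compares two constructions. Write $HP^*$ for continuous
periodic cyclic cohomology. The family $D$ has a bivariant Chern
character $\Ch(D)$, whose transpose takes cocycles on $\Cc(G)$ to
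cocycles on $\Cc(P)\rtimes G$. Connes' map $\Phi$ \cite{cn86,cn94}
produces such cocycles from the cohomology $H^*_\tau$ of the homotopy
quotients $B_G=BG$ and $P_G=B(P\rtimes G)$, with complex coefficients
twisted by the orientation bundle. For $c\in H^*_\tau(B_G)$ put
\begin{equation}
\widetilde\pi^*(c)=(2\pi i)^{-n/2}\,\widehat A_G(TP/B)\,
\Ch_G(\ce/\cs)\,\pi^*(c),
\end{equation}
where the equivariant $\widehat A$-class and twisting Chern character
are normalized as in \cite{bgv}.

\begin{thm}[{\cite[Theorem 1]{gor}}]\label{main}
One has $\Ch(D)^t\circ\Phi=\Phi\circ\widetilde\pi^*$ in the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
H^*_\tau(P_G)\ar[rr]^-{\Phi}&&HP^*(\Cc(P)\rtimes G)\\
H^*_\tau(B_G)\ar[u]^{\widetilde\pi^*}\ar[rr]^-{\Phi}&&
HP^*(\Cc(G))\ar[u]_{\Ch(D)^t}}}
\end{equation}
\end{thm}

When the action is free, proper and cocompact, pairing both sides with
the canonical idempotent of $\Cc(P)\rtimes G$ gives Connes' index
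theorem for fibrations, see \cite[Section 1]{gor}. For a discrete group
this is the higher index theorem of Connes and Moscovici \cite{cm90}.

The proof in \cite{gor} builds a JLO-type cocycle from a simplicial
superconnection and truncates it by means of heat kernel estimates. It
then compares this cocycle with $\Ch(D)$, and finds its short-time
limit for a simplicial Bismut superconnection by Getzler's calculus.
We do not compute any cocycle. Its support alone shows that
$\Ch(D)^t\Phi(c)=\Phi(\widehat c\,)$ for \emph{some} class
$\widehat c\in H^*_\tau(P_G)$. To identify $\widehat c$ it is enough to
pull it back to compact manifolds. After $G$ is multiplied by $\Rb^N$,
a map from a compact manifold to $P_G$ factors through an ordinary
fibration $Y\to X$, with $X$ \'etale over the groupoid. Idempotents on
$Y$ then give idempotents over the cross-product, and we evaluate
$\Phi(\widehat c\,)$ on Bott elements concentrated near a section of
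$Y\to X$. Besides Bott periodicity, the argument rests on the
Brylinski--Nistor description of the cocycles supported at the units.
No form of the Atiyah--Singer theorem is used.

The closest earlier work is that of Nistor \cite{ni97}, see also
\cite{ni96}. He proved that $\Phi$ is multiplicative and natural for
\'etale morphisms, and used this to derive the Connes--Moscovici
theorem from the Atiyah--Singer theorem. Evaluating $\Phi(c)$ on
$K$-theory classes that come from manifolds goes back to Connes
\cite{cn86}. Our manifolds $X$ are Haefliger's graphs of cocycles
\cite{hae}. Testing a Dirac operator against Bott elements is the idea
of Kasparov's proof of the index theorem, for which see \cite{hig}.
By other methods, Connes' theorem was proved with superconnections in
\cite{gl}. Related formulas for non-isometric actions were obtained in
\cite{per14,per16,pr} from residues and an algebraic JLO formula.

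Section \ref{units} contains what we need about $\Phi$. The class
$\widehat c$ is constructed in Section \ref{biv} and related to
ordinary families in Section \ref{etale}. Section \ref{bott} identifies
it with $\widetilde\pi^*(c)$.

\section{Cocycles supported at the units}\label{units}

After fixing notation in \ref{complexes}, we recall the map $\Phi$ in
\ref{phi}. In \ref{support} we give a condition on the support of a
cocycle which places it in the image of $\Phi$. Products with $\Rb$ are
treated in \ref{line}.

\subsection{}\label{complexes}
A $k$-chain on an algebra $A$ is a combination of tensors
$(a_0,\dots,a_k)$ with $a_i\in A$. For $k>0$ the entry $a_0$ may also
be an adjoined unit $1$, and a tensor with $1$ in any other place is
zero. Thus the $k$-chains form the space
$A^{\otimes(k+1)}\oplus A^{\otimes k}$. The operators $\bb$ and $\BB$
are built from the face maps $d_i$ and the cyclic permutations. The
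$\bb$-complex is the cone of a map from $(A^{\otimes(*+1)},b')$ to
$(A^{\otimes(*+1)},b)$, see \cite{lod}.

We denote by $CC^*(A)$ the direct sum over $k$ of the spaces of
continuous $k$-cochains. It is a $\Zb_2$-graded complex under the
transpose of $\bb+\BB$, with cohomology $HP^*(A)$. A map which commutes
with $\bb$ and $\BB$ and is a quasi-isomorphism for $\bb$ is also one
for $\bb+\BB$, by induction on the top degree of a cocycle in its cone.

Let $\cg$ be an \'etale groupoid with unit space $M$ and nerve
$\cg^{(\bullet)}$. The components of a cochain on $\Cc(\cg)$ are
distributions on the manifolds $\cg^{k+1}$. Let $CC_1^*(\cg)$ be the
subcomplex of cochains supported on the closed submanifolds
\[
Z_k(\cg)=\{(g_0,\dots,g_k)\mid g_0\cdots g_k\text{ is defined and is
a unit}\}\cong\cg^{(k)}.
\]
Local bisections identify $(\cg^{k+1},Z_k(\cg))$, near a point of
$Z_k(\cg)$, with $M^{k+1}$ and its diagonal. So if $\cc^k$ is the
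$\cg$-sheaf on $M$ of distributions supported on the diagonal of
$M^{k+1}$, the distributions supported on $Z_k(\cg)$ are the sections
of $\cc^k$ over $\cg^{(k)}$. An \'etale homomorphism $\phi:\cg'\to\cg$
therefore induces a chain map $\phi^*:CC_1^*(\cg)\to CC_1^*(\cg')$. It
pulls a distribution back by $\phi^{k+1}$ and keeps the part supported
on $Z_k(\cg')$.

For a manifold $M$ let $\Omega_*(M)$ be the complex of smooth currents,
that is, of forms twisted by the orientation bundle. The chain map
$\iota:\Omega_*(M)\to CC_1^*(M)$ is given by
\begin{equation}
\iota(c)=\int_M c\wedge\mu(\,\cdot\,),\qquad
\mu(a_0,\dots,a_k)=\frac1{k!}\,a_0\,da_1\cdots da_k .
\end{equation}

\subsection{}\label{phi}
Total complexes are formed with direct sums. The total complex of
$\Omega_*(\cg^{(\bullet)})$ computes $H^*_\tau(B\cg)$. In \cite{gor},
following \cite{bn,cr}, the map $\Phi$ is $\iota$ followed by the
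cyclic Eilenberg--Zilber equivalence between the double complex
$\Gamma(\cg^{(p)},\cc^k)$ and its diagonal. We write this equivalence
as a zigzag.

Let $\widetilde\cg_p$ be the groupoid of the action of $\cg$ by left
translations on the tuples $(g_0,\dots,g_p)$ of arrows with a common
range. The quotient of this action is the manifold $\cg^{(p)}$. We get
\'etale homomorphisms $\cg\leftarrow\widetilde\cg_p\to\cg^{(p)}$,
compatible with omitting the entries $g_i$, and hence maps of total
complexes
\begin{equation}\label{zigzag}
CC_1^*(\cg)\xrightarrow{\ \alpha\ }CC_1^*(\widetilde\cg_\bullet)
\xleftarrow{\ \beta\ }CC_1^*(\cg^{(\bullet)})
\xleftarrow{\ \iota\ }\Omega_*(\cg^{(\bullet)}).
\end{equation}

\begin{thm}[Brylinski--Nistor \cite{bn}; see also \cite{cr}]\label{BN}
The maps in \eqref{zigzag} are quasi-isomorphisms. Thus
$\Phi=\alpha^{-1}\beta\iota$ is an isomorphism from $H^*_\tau(B\cg)$
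onto the cohomology of $CC^*_1(\cg)$. It is natural for \'etale
homomorphisms, and is induced by $\iota$ when $\cg$ is a manifold.
\end{thm}

\begin{proof}
We recall the argument. For $\alpha$ and $\beta$ we may ignore $\BB$.
For fixed $k$ the spaces $\Gamma(\widetilde\cg_p^{(k)},\cc^k)$ form the
\v Cech complex of the \'etale map
$\widetilde\cg_0^{(k)}\to\cg^{(k)}$. This map has a section, so the
complex is a resolution of $\Gamma(\cg^{(k)},\cc^k)$. This settles
$\alpha$. The homomorphism $\widetilde\cg_p\to\cg^{(p)}$ is an
equivalence of groupoids, so $\beta$ is a quasi-isomorphism for each
$p$ by Morita invariance. Finally, by Connes' theorem \cite{cn85}, the
transpose of $\mu$ identifies the currents on a manifold with the
$\bb$-cohomology of $CC_1^*$, and the smooth currents have the same
homology as all currents.
\end{proof}

Any chain-level formula for $\Phi$ which is natural for \'etale
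homomorphisms and reduces to $\iota$ on manifolds induces this same
map, as one sees by applying it to
$\cg\leftarrow\widetilde\cg_\bullet\to\cg^{(\bullet)}$. The cocycle
$\Phi(c)$ is obtained from $\iota(c)$ by simplicial and cyclic
operators, so its components are distributions of order at most
$\dim M$. If $c$ has degree $j$, then $\Phi(c)$ has the parity of
$\dim M-j$.

\subsection{}\label{support}
Now let $\cg=P\rtimes G$, so that $\Cc(\cg)=\Cc(P)\rtimes G$, and let
$\Sigma_k\subset\cg^{k+1}$ be the preimage of $Z_k(G)$. The next lemma
is a relative form of the reduction to loops in \cite{bn}. The use of a
distance function in its proof follows Teleman \cite{tel}.

\begin{lemma}\label{local}
If a cocycle on $\Cc(P)\rtimes G$ is supported on the sets $\Sigma_k$,
then its class lies in the image of $\Phi$.
\end{lemma}

\begin{proof}
Write $Z_k=Z_k(\cg)$. Let $R^k$ be the space of distributions supported
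on $\Sigma_k$, modulo those supported on $Z_k$. By Theorem \ref{BN} and
\ref{complexes} it suffices to show that $R^*$ is acyclic for both $b$
and $b'$.

Choose any Riemannian metric on $P$. Let $\theta:P\times P\to[0,1]$ be
a properly supported smooth function which equals $1-\mathrm{dist}^2$
near the diagonal and is less than $1$ off the diagonal. On $\cg^{k+1}$
put $\theta_i=\theta(s(g_i),r(g_{i+1}))$, where $g_{k+1}=g_0$. For
$0\le i\le k$ define $\eta_i:\Cc(\cg^{k+1})\to\Cc(\cg^{k+2})$ by
\[
(\eta_if)(g_0,\dots,g_i,g,g_{i+1},\dots,g_k)=
\theta(s(g_i),g)\,f(g_0,\dots,g_k)
\]
if $g$ is a unit, and by $0$ otherwise. Then
\begin{gather*}
d_i\eta_i=\id,\qquad d_{i+1}\eta_i=\theta_i,\\
d_j\eta_i=\eta_{i-1}d_j\quad(j<i),\qquad
d_j\eta_i=\eta_id_{j-1}\quad(j>i+1).
\end{gather*}
Hence $(-1)^k\eta_k$ is a contraction for $b'$, and
$\eta=\sum(-1)^i\eta_i$ satisfies
\begin{equation}\label{ell}
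b\eta+\eta b=\ell,\qquad\text{where }\ell=\sum_{i=0}^k(1-\theta_i).
\end{equation}
Deleting a unit entry maps $\Sigma_{k+1}$ to $\Sigma_k$ and $Z_{k+1}$
to $Z_k$, so the transposes of the $\eta_i$ act on $R^*$. By
\eqref{ell}, multiplication by $\ell$ is a null-homotopic endomorphism
of $(R^*,b)$. It remains to see that it is bijective.

The function $\ell$ vanishes exactly on the cyclically composable
tuples, and such a tuple lies in $\Sigma_k$ only if it lies in $Z_k$.
This gives injectivity. Near $Z_k$ the function $\ell$ is locally
comparable to the square of the distance to $Z_k$. So, in a
neighborhood of $\Sigma_k$, division by $\ell$ is continuous on test
functions vanishing to infinite order on $Z_k$. Let $\xi$ be supported
on $\Sigma_k$. By the Hahn--Banach theorem and a partition of unity,
the functional $f\mapsto\xi(f/\ell)$ on these test functions extends to
a distribution $\xi'$. Then $\xi'$ is supported on $\Sigma_k$, and
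$\ell\xi'-\xi$ on $Z_k$. This gives surjectivity.
\end{proof}

\subsection{}\label{line}
For a linear map $\delta:A\to A$ let $I_\delta=e_\delta+E_\delta$,
where
\begin{align*}
e_\delta(a_0,\dots,a_k)&=(-1)^{k+1}(\delta(a_k)a_0,a_1,\dots,a_{k-1}),\\
E_\delta(a_0,\dots,a_k)&=\sum_{1\le i\le j\le k}(-1)^{ik+1}
(1,a_i,\dots,\delta a_j,\dots,a_k,a_0,\dots,a_{i-1}),
\end{align*}
and both vanish for $k=0$. If $\delta$ is a derivation, the Cartan
homotopy formula \cite{goo}, \cite[Section 4.1]{lod} states that
\begin{equation}\label{cartan}
[\bb+\BB,I_\delta](a_0,\dots,a_k)=
\sum_{j=0}^k(a_0,\dots,\delta a_j,\dots,a_k),
\end{equation}
where the bracket is the anticommutator.

Apply this to $\partial_t$ on $\Cc(\Rb;A)$. For a cochain $\vp$ on $A$
and a $k$-chain $x$ on $\Cc(\Rb;A)$ set
\begin{equation}
(\sigma\vp)(x)=(-1)^{k-1}\int_{\Rb}
\vp\bigl((I_{\partial_t}x)|_t\bigr)\,dt ,
\end{equation}
where $|_t$ evaluates every entry at $t$. The right side of
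\eqref{cartan} contributes a total derivative, so $\sigma$ is a chain
map. It reverses parity and takes $CC_1^*(\cg)$ to
$CC_1^*(\cg\times\Rb)$. The following lemma is a case of the
multiplicativity of $\Phi$ proved in \cite{ni97}; we check it directly.

\begin{lemma}\label{susp}
$\sigma\Phi(c)=\Phi(\pr^*c)$ in the cohomology of
$CC_1^*(\cg\times\Rb)$, where $\pr:\cg\times\Rb\to\cg$ is the
projection.
\end{lemma}

\begin{proof}
The map $\sigma$ commutes with \'etale pull-backs, hence with $\alpha$
and $\beta$. It is therefore enough to give, for manifolds $M$, a
homotopy between $\sigma\iota$ and $\iota\,\pr^*$ which is natural for
local diffeomorphisms. For $a_j\in\Cc(M\times\Rb)$ write
$\dot a_j=\partial_ta_j$, let $d$ and $\mu$ refer to $M$ only, and put
\begin{align*}
\omega_j(a_0,\dots,a_k)&=(-1)^{j-1}a_0\dot a_j\,
da_1\cdots\widehat{da_j}\cdots da_k,\\
\nu(a_0,\dots,a_k)&=\frac1{(k+1)!}\sum_{j=1}^k j\,a_0\,
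da_1\cdots d\dot a_j\cdots da_k .
\end{align*}
On $(a_0,\dots,a_k)$ the Leibniz rule and the definitions give
\begin{align*}
\nu\bb&=\frac1{k!}\sum_{j=1}^{k-1}j(\omega_{j+1}-\omega_j)
=\mu e_{\partial_t}-\frac1{k!}\sum_{j=1}^k\omega_j,\\
\nu\BB&=\frac1{2\,k!}\,\partial_t(da_0\cdots da_k),
\qquad\qquad d\nu=-\mu E_{\partial_t}.
\end{align*}
Put $\bar\nu=(-1)^k\int\nu\,dt$ on $k$-chains. It follows that
\[
(-1)^{k-1}\int\mu I_{\partial_t}\,dt-
\frac{(-1)^{k-1}}{k!}\int\sum_j\omega_j\,dt
=\bar\nu(\bb+\BB)+d\bar\nu .
\]
Pair this with $c\in\Omega_*(M)$. The two terms on the left become
$\sigma\iota(c)$ and $\iota(\pr^*c)$, so the transpose of $\bar\nu$ is
the required homotopy.
\end{proof}

\section{The support of the bivariant Chern character}\label{biv}

The definition of $\Ch(D)$ is recalled in \ref{define}. In
\ref{extension} we show that $\Ch(D)^t$ preserves the image of $\Phi$,
compatibly with products with $\Rb$.

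\subsection{}\label{define}
Let $\cf=\ce\oplus\ce$, with the grading of the second summand
reversed, and put
\[
\cH_b=\Cc(P_b;\cf)\oplus\Cb^{1|1},\qquad b\in B.
\]
The last summand amounts to an extra isolated point in each fiber. It
is absent from \cite{gor} and does not change $\Ch(D)$, but it will be
convenient in \ref{pairing}.

Let $\Psi^{-j}(P/B)$ consist of the smooth families of even classical
pseudodifferential operators of order $-j$ on the spaces $\cH_b$, with
compactly supported kernels. The entries involving $\Cb^{1|1}$ have
smooth kernels and count as having order $-\infty$. Put
\[
\ca=\Cc(P)\rtimes G,\qquad \cl_j=\Psi^{-j}(P/B)\rtimes G,
\qquad\cl=\cl_0 .
\]
An element of $\cl$ is a family of operators
$k(\g):\cH_{s(\g)}\to\cH_{r(\g)}$. The even and the odd line of
$\Cb^{1|1}$ give two embeddings $\ve_\pm:\Cc(G)\to\bigcap_j\cl_j$. Let
$F^m$ be the complex spanned by the chains $(k_0,\dots,k_l)$ with
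$k_i\in\cl_{j_i}$ and $\sum j_i\ge m$, the adjoined unit having
$j_0=0$.

As in \cite{gor}, let $Q$ be an odd, invariant, properly supported
parametrix of $D$ \cite{mw}, and let $S_0=1-QD$ and $S_1=1-DQ$. The
formulas
\begin{equation}
U=\begin{bmatrix}D&S_1\\S_0&-(1+S_0)Q\end{bmatrix},\quad
\psi_1(a)=\begin{bmatrix}a&0\\0&0\end{bmatrix},\quad
\psi_0(a)=U\psi_1(a)U^{-1}
\end{equation}
define homomorphisms $\psi_0,\psi_1:\ca\to\cl$, acting by zero on
$\Cb^{1|1}$, which agree modulo $\cl_1$. Put
$\ch_1=\frac12(\psi_{1*}-\psi_{0*})$. Nistor \cite{ni91,ni93}
constructs chain maps $\ch_m$ from the chains on $\ca$ to $F^m$, which
are homotopic to $\ch_1$ as maps to $F^1$. The maps and the homotopies
are given by universal algebraic formulas, and so are continuous.

Next choose local trivializations $t_i(b)$ of $(P,\cf)$ over $B$ and a
subordinate partition of unity $\sum\chi_i^2=1$. Define
$T(b,b'):\cH_{b'}\to\cH_b$ as
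$\sum_i\chi_i(b)\chi_i(b')\,t_i(b)^{-1}t_i(b')$ on the sections of
$\cf$, and as the identity on $\Cb^{1|1}$. Written out, the trace map
of \cite[3.2]{gor} is
\begin{multline}\label{trace}
\Tr_T(k_0,\dots,k_l)(\g_0,\dots,\g_l)\\
=\Tr_s\bigl(k_0(\g_0)\,T(s\g_0,r\g_1)\,k_1(\g_1)\cdots
k_l(\g_l)\,T(s\g_l,r\g_0)\bigr);
\end{multline}
a formula of this form is used in \cite{per14}. It commutes with cyclic
permutations and, since $T(b,b)=1$, with the faces. Applied to both
summands of the space of chains, it is a chain map on $F^m$ for $m>n$.
By definition
\begin{equation}
\Ch(D)=\Tr_T\circ\ch_m .
\end{equation}

A derivative of \eqref{trace} in $\g_i$ may fall on a diffeomorphism of
the fiber, which costs one order. So on $F^m$ the function
\eqref{trace} is of class $C^{m-n-1}$. We pair it only with cochains of
finite order, and take $m$ large accordingly. For the cocycles
$\Phi(c)$ any $m>\dim P$ will do.

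\subsection{}\label{extension}
Let $\vp\in CC_1^*(G)$ be a cocycle of finite order. By an
\emph{extension} of $\vp$ we mean a continuous cocycle $\widetilde\vp$
on $F^1$ whose restriction to $F^m$, for large $m$, is cohomologous to
$\vp\circ\Tr_T$. For any extension we have
\begin{equation}\label{ext}
\Ch(D)^t\vp=[\widetilde\vp\circ\ch_m]=[\widetilde\vp\circ\ch_1]
\quad\text{in }HP^*(\ca).
\end{equation}

\begin{lemma}\label{goodwillie}
There is an extension $\widetilde\vp$ such that
$\widetilde\vp\circ\ch_1$ is supported on the sets $\Sigma_k$.
\end{lemma}

\begin{proof}
We follow Goodwillie's argument \cite{goo}. A fiberwise quantization of
homogeneous symbols, which need not be invariant, can be applied
separately at each $\g\in G$. It gives a continuous splitting
$\cl=\cl_{(0)}\oplus\dots\oplus\cl_{(m-1)}\oplus\cl_m$, with
$\cl_{(j)}$ complementary to $\cl_{j+1}$ in $\cl_j$. Let $\delta$ act
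as $j$ on $\cl_{(j)}$ and as $m$ on $\cl_m$. In degrees below $m$ it
induces the grading derivation of $\bigoplus\cl_j/\cl_{j+1}$. The
operator $I_\delta$ preserves every $F^j$, and by \eqref{cartan} the
chain map $[\bb+\BB,I_\delta]$ acts as $j$ on $F^j/F^{j+1}$ for $j<m$.
Hence
\[
s_m=\prod_{j=1}^{m-1}\Bigl(1-\frac1j\,[\bb+\BB,I_\delta]\Bigr)
\]
maps $F^1$ to $F^m$, and is homotopic to the identity on $F^m$. So
$\widetilde\vp=\vp\circ\Tr_T\circ s_m$ is an extension.

Call a tensor negligible if the product of the supports in $G$ of its
entries contains no unit; the adjoined $1$ has support $B$. The span of
these tensors is stable under faces and cyclic permutations. The maps
$\psi_0$, $\psi_1$ and $\delta$ do not enlarge supports in $G$. Thus
$s_m\ch_1$ takes a negligible tensor to a sum of negligible tensors.
For such a sum the operator under the trace in \eqref{trace} vanishes
near $Z_l(G)$, which contains the support of $\vp$. So
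$\widetilde\vp\circ\ch_1$ vanishes on negligible tensors, and this
means that it is supported on the $\Sigma_k$.
\end{proof}

\begin{prop}\label{hat}
Let $c\in H^j_\tau(B_G)$, and let $\vp\in CC_1^*(G)$ be a cocycle of
finite order representing $\Phi(c)$.

\noindent a) There is a class $\widehat c\in H^*_\tau(P_G)$, with
components in degrees congruent to $j$ modulo $2$, such that
\begin{equation}\label{related}
\Ch(D)^t\vp=\Phi(\widehat c\,).
\end{equation}

\noindent b) Replace $G$ and $P$ by $G\times\Rb^N$ and $P\times\Rb^N$,
and $D$, $c$, $\widehat c$ by their pull-backs. Then $\sigma^N\vp$ is a
cocycle of finite order which represents $\Phi(c)$ and satisfies
\eqref{related}.
\end{prop}

\begin{proof}
Part a) follows from \eqref{ext} and Lemmas \ref{goodwillie} and
\ref{local}. The statement about degrees holds because $n$ is even.

For b) it suffices to take $N=1$. The new algebras are $\Cc(\Rb;\ca)$
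and $\Cc(\Rb;\cl)$, and we take $Q$ and $T$ independent of $t$. The map
$\sigma$ is composed of $t$-derivatives of the entries, faces, cyclic
permutations and integration in $t$. It therefore respects the
filtration and commutes with the transposes of $\Tr_T$ and $\ch_1$.
So $\sigma\widetilde\vp$ is an extension of $\sigma\vp$, and
\eqref{ext} gives $\Ch(D)^t\sigma\vp=\sigma\Ch(D)^t\vp$. Now apply
Lemma \ref{susp} to $c$ and to $\widehat c$.
\end{proof}

\section{Comparison with ordinary families}\label{etale}

In \ref{pairing} we evaluate \eqref{related} on idempotents coming from
a manifold which is \'etale over $G$. In \ref{graph} we show that there
are enough such manifolds over the groupoids $G\times\Rb^N$.

\subsection{}\label{pairing}
An \emph{\'etale map} $\phi$ from a manifold $X$ to $G$ will mean a
finite open cover $X_1,\dots,X_q$ of $X$ together with local
diffeomorphisms $\phi_{ij}:X_i\cap X_j\to G$, such that
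$\phi_{ij}\phi_{jk}=\phi_{ik}$ and each $\phi_{ii}:X_i\to B$ is
injective. This is an \'etale homomorphism to $G$ from the \v Cech
groupoid $\check X=\coprod X_i\cap X_j$, and so it induces a map
$X\simeq B\check X\to B_G$. The fibrations $\phi_{ii}^*P$ glue to a
fibration $\pi:Y\to X$, which inherits $\ce$, $D$ and $Q$. There is an
induced \'etale map from $Y$ to $P\rtimes G$, also denoted by $\phi$.

Take a partition of unity $\sum\rho_i^2=1$ subordinate to the cover.
Since the $\phi_{ii}$ are injective, the formula
\begin{equation}\label{shriek}
\phi_!(f)_{ij}=(\phi_{ij})_*(\rho_if\rho_j)
\end{equation}
defines a homomorphism $\phi_!:\Cc(X)\to M_q(\Cc(G))$. The same formula
defines homomorphisms $\Cc(Y)\to M_q(\ca)$ and
$\Psi^{-j}(Y/X)\to M_q(\cl_j)$. They commute with $\ve_\pm$, and with
$\psi_0$ and $\psi_1$, because $U$ is invariant and commutes with
functions on the base. We identify $K_0(\Cc(X))$ with the compactly
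supported $K$-theory $K^0_c(X)$.

\begin{lemma}\label{pair}
If $\Phi(c)$ is even and $y\in K^0_c(X)$, then
\[
\langle\Phi(c),\phi_!y\rangle=\int_X\phi^*c\wedge\Ch y .
\]
\end{lemma}

\begin{proof}
Let $\rho:\Cc(X)\to\Cc(\check X)$ be the homomorphism
$f\mapsto(\rho_if\rho_j)$. A tuple
$(\phi_{i_0i_1}(x_0),\phi_{i_1i_2}(x_1),\dots,\phi_{i_ki_0}(x_k))$ lies
in $Z_k(G)$ exactly when $x_0=\dots=x_k$. So for $\vp\in CC_1^*(G)$ the
pull-back of $\vp$ by the matrix trace and $\phi_!$ equals the
pull-back of $\phi^*\vp$ by $\rho$. By the naturality of $\Phi$, the
left side of the formula depends only on $\rho$, $y$ and the class
$\phi^*c\in H^*_\tau(B\check X)=H^*_\tau(X)$.

We may therefore assume that $G=X$ and that $\phi$ is the projection
$\check X\to X$. Then $\phi_!$ is multiplication by the projection
$(\rho_i\rho_j)$ onto a trivial line bundle, so $\phi_!y=y$. Also
$\Phi=\iota$, and $\mu$ takes the cyclic Chern character of an
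idempotent $e$ to its Chern character form
$\operatorname{tr}\bigl(e\exp(-e\,de\,de)\bigr)$.
\end{proof}

Let $\Ind:K^0_c(Y)\to K^0_c(X)$ be the analytic index of the family
$D^+$ with coefficients, that is, the product with
$[D]\in KK(C_0(Y),C_0(X))$.

\begin{prop}\label{index}
Let $c$, $\vp$ and $\widehat c$ be as in Proposition \ref{hat}, with
$\vp$ even. Then for all $x\in K^0_c(Y)$
\begin{equation}\label{test}
\int_Y\phi^*\widehat c\wedge\Ch x=\int_X\phi^*c\wedge\Ch(\Ind x).
\end{equation}
\end{prop}

\begin{proof}
Let $\cd=\{(k,k')\in\cl\oplus\cl\mid k-k'\in\cl_1\}$. The diagonal
splits the projection of $\cd$ to its second factor, so
$K_0(\cd)=K_0(\cl_1)\oplus K_0(\cl)$. The map
$\psi_*:K_0(\ca)\to K_0(\cl_1)$ induced by the quasihomomorphism is the
first component of $(\psi_1,\psi_0)_*$. Let $\widetilde\vp$ be an
extension of $\vp$. The cocycle
$\widetilde\vp\circ(\pr_{1*}-\pr_{2*})$ on $\cd$ vanishes on the
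diagonal, restricts to $\widetilde\vp$ on $\cl_1$, and pulls back to
$2\,\widetilde\vp\circ\ch_1$ on $\ca$. By \eqref{ext} and
\eqref{related},
\begin{equation}\label{kpair}
\langle\Phi(\widehat c\,),\phi_!x\rangle
=\tfrac12\langle\widetilde\vp,\psi_*\phi_!x\rangle
=\tfrac12\langle\widetilde\vp,\phi_!\psi_*x\rangle .
\end{equation}

The class $\psi_*x$ lies in $K_0(\Psi^{-1}(Y/X))$ and involves no
groupoid. The algebra $\Psi^{-1}(Y/X)$ is dense and stable under
holomorphic functional calculus in the $C^*$-algebra of even compact
operators on the Hilbert $C_0(X)$-module completing $\cH$. The images
of $\ve_\pm$ are dense in full corners of the two graded components of
this $C^*$-algebra. So $\ve_+$ and $\ve_-$ identify
$K_0(\Psi^{-1}(Y/X))$ with $K_c^0(X)\oplus K^0_c(X)$.

The two graded components of $(\psi_1,\psi_0)$ are the usual
quasihomomorphisms representing $[D]$ and $-[D]$, compare
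\cite{cuntz,cm90}. To fix the signs, note that $U^{-1}$ intertwines
$\psi_0$ with $\psi_1$. Its corner $(1+S_0)Q:\ce^\pm\to\ce^\mp$ has the
symbol of $D^\pm$, up to a positive factor. Thus
\[
\psi_*x=\ve_{+*}(\Ind x)-\ve_{-*}(\Ind x).
\]

The maps $\ve_\pm$ take all chains into $F^m$, and
$\Tr_T\circ\,\ve_{\pm*}=\pm\id$. Hence $\widetilde\vp\circ\ve_{\pm*}$
is cohomologous to $\pm\vp$, and \eqref{kpair} becomes
\[
\langle\Phi(\widehat c\,),\phi_!x\rangle
=\langle\Phi(c),\phi_!\Ind x\rangle .
\]
Apply Lemma \ref{pair} to $P\rtimes G$ on the left and to $G$ on the
right.
\end{proof}

\subsection{}\label{graph}
The next lemma is Haefliger's graph construction \cite{hae}. We include
a proof, since we need $X$ to be Hausdorff.

\begin{lemma}\label{haefliger}
Let $K$ be a compact manifold, possibly with boundary, and let
$f:K\to P_G$ be continuous. For every large $N$ there are a manifold
$X$, an \'etale map $\phi$ from $X$ to $G\times\Rb^N$, and a continuous
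map $\kappa:K\to Y$, such that $\pi\kappa:K\to X$ is injective and
$\phi\kappa:K\to P_G\times\Rb^N\simeq P_G$ is homotopic to $f$.
\end{lemma}

\begin{proof}
Embed $K$ in $\Rb^N$ and extend $f$ to a neighborhood. Up to homotopy,
a map from a manifold to the classifying space of a groupoid is induced
by a continuous cocycle on an open cover \cite{hae}. Refining the
cover, we get finitely many bounded open sets $W_i\subset\Rb^N$
covering $K$, and continuous maps $p_i:\overline W_i\to P$ and
$g_{ij}:\overline W_i\cap\overline W_j\to G$ which represent $f$. They
satisfy $g_{ij}g_{jk}=g_{ik}$ and $p_ig_{ij}=p_j$.

Let $w:B\times\Rb^N\to\Rb^N$ be the projection; it is invariant under
$G\times\Rb^N$. Let $\Gamma_j\subset B\times\Rb^N$ be the graph of
$\pi p_j$. Then $g_{ij}$ is a section of the source map of
$G\times\Rb^N$ over the compact set
$\Gamma_j\cap w^{-1}(\overline W_i)$. As the source map is \'etale,
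this section extends to a neighborhood, and the extension $\phi_{ij}$
is smooth. We take $\phi_{jj}$ to be the unit section, and put
$h_{ij}=r\circ\phi_{ij}$. The identity
\begin{equation}\label{cocycle}
\phi_{ki}(h_{ij}z)\,\phi_{ij}(z)=\phi_{kj}(z)
\end{equation}
holds on $\Gamma_j\cap w^{-1}(\overline W_i\cap\overline W_k)$. It then
holds nearby, since sections of an \'etale map which agree at a point
agree near it. There are finitely many indices, so $\Gamma_j$ has an
open neighborhood $O_j$ with the following property: both sides of
\eqref{cocycle} are defined and equal whenever $z\in O_j$ and
$w(z)\in\overline W_i\cap\overline W_j\cap\overline W_k$. Set
\[
X_j=\{z\in O_j\mid w(z)\in W_j,\ \text{and }h_{kj}(z)\in O_k
\text{ whenever }w(z)\in\overline W_k\}.
\]
This set is open, because the $\overline W_k$ are closed, and it
contains the part of $\Gamma_j$ over $W_j$. By \eqref{cocycle},
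$h_{ij}$ maps $X_j\cap w^{-1}(W_i)$ diffeomorphically onto
$X_i\cap w^{-1}(W_j)$, and these maps satisfy the cocycle condition.
Let $X$ be obtained by gluing the $X_j$ along them.

The map $w$ descends to $X$, and $X_j=w^{-1}(W_j)$. Two points of $X$
are thus either separated by $w$ or contained in the same $X_j$, so $X$
is Hausdorff. The $\phi_{ij}$ form an \'etale map. The graphs of the
$p_j$ glue to a map $\kappa:K\to Y$ for which $w\pi\kappa$ is the
inclusion of $K$. The cocycle defining $\phi\kappa$ is the one we
started with.
\end{proof}

\section{The Bott element and the end of the proof}\label{bott}

We insert Bott elements into \eqref{test} in \ref{thom}, and deduce
Theorem \ref{main} in \ref{end}.

\subsection{}\label{thom}
Let $V\to X$ be a Hermitian vector bundle of real rank $n$. Let
$\lambda_V$ be its $K$-theory Thom class, given by the Koszul complex
$\Lambda^*V^*$. We use the following classical facts.
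\begin{itemize}
\item Bott periodicity in its analytic form \cite{at,kas}: for
$y\in K^0_c(X)$, the fiberwise Dolbeault operator with coefficients in
$\lambda_V\,y$ has index $y$.
\item The Chern character of the Thom class \cite[Section 2]{as3}: in
the normalization of \cite{bgv},
$\int_{V/X}\Ch\lambda_V=(2\pi i)^{n/2}\Td(V)^{-1}$.
\item Excision and homotopy invariance of the analytic index
\cite{as4,cs}: if $x$ is extended by zero from an open subset of $Y$,
then $\Ind x$ can be computed on that subset, and depends only on the
homotopy class of the symbol there.
\end{itemize}

\begin{lemma}\label{section}
In the situation of Proposition \ref{index}, let $\zeta:X\to Y$ be a
smooth section. Suppose that $V=\zeta^*(TY/X)$ has an orthogonal
complex structure inducing its orientation. Then
$\zeta^*\phi^*\widehat c=\zeta^*\phi^*\widetilde\pi^*(c)$.
\end{lemma}

\begin{proof}
The Clifford module $\zeta^*\ce$ has the form
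$\Lambda^{0,*}V^*\otimes\cw$ for a graded bundle $\cw$ on $X$, and
\begin{equation}\label{todd}
\zeta^*\bigl(\widehat A(TY/X)\Ch(\ce/\cs)\bigr)=\Td(V)\Ch(\cw),
\end{equation}
see \cite[Section 4.1]{bgv}. Identify $V$, fiber by fiber, with a
tubular neighborhood of $\zeta(X)$. Contracting the fibers deforms the
symbol of $D$ on $V$ to that of the Dolbeault operator twisted by
$\cw$. Hence $\Ind(\lambda_V\,y)=[\cw]\,y$ for all $y\in K^0_c(X)$.
With $x=\lambda_V\,y$, equation \eqref{test} reads
\[
(2\pi i)^{n/2}\int_X\zeta^*\phi^*\widehat c\;\Td(V)^{-1}\Ch y
=\int_X\phi^*c\;\Ch(\cw)\Ch y .
\]
The classes $\Ch y$ span $H^{\mathrm{ev}}_c(X)$. Since $\vp$ is even,
the degrees of $c$ and $\widehat c$ have the parity of $\dim X$.
Poincar\'e duality therefore gives
\[
\zeta^*\phi^*\widehat c=(2\pi i)^{-n/2}\Td(V)\Ch(\cw)\,\phi^*c ,
\]
and by \eqref{todd} this is the assertion.
\end{proof}

\subsection{}\label{end}
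It remains to arrange the hypotheses of Lemma \ref{section}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\in H^j_\tau(B_G)$, and let $\widehat c$ be given by Proposition
\ref{hat}. We show that $\Delta=\widehat c-\widetilde\pi^*(c)$ vanishes
in every degree. Cohomology with our coefficients is dual to homology,
homology classes come from finite complexes, and a finite complex is
homotopy equivalent to a compact manifold with boundary. So it suffices
to prove that $f^*\Delta=0$ for every map $f:K\to P_G$ from such a
manifold.

We may assume that $f^*(TP/B)$ has an orthogonal complex structure
inducing its orientation. Indeed, for $n>0$ let $K'\to K$ be the bundle
of such structures. Its fiber $SO(n)/U(n/2)$ has nonzero Euler
characteristic. Multiplying by the vertical Euler class and integrating
over the fiber shows that the pull-back to $K'$ is injective, so we can
replace $K$ by $K'$.

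Choose a large $N$ with $\dim B+N\equiv j\pmod 2$, and take $X$, $\phi$
and $\kappa$ from Lemma \ref{haefliger}. Let $J\to Y$ be the bundle of
orthogonal complex structures on $TY/X$ inducing the orientation. By
the last paragraph $\kappa$ lifts to $J$. As $\pi\kappa$ is injective,
the lift is a continuous section of the submersion $J\to X$ over the
compact set $\pi\kappa(K)$. It is homotopic to the restriction of a
smooth section defined on a neighborhood of this set. To see this,
embed a neighborhood of its image in $X\times\Rb^l$ over $X$,
approximate by a smooth map to $\Rb^l$, and apply a fiberwise tubular
retraction.

After shrinking $X$ we thus have a section $\zeta$ as in Lemma
\ref{section}, with $\zeta\pi\kappa$ homotopic to $\kappa$. By
Proposition \ref{hat}~b) that lemma applies to $G\times\Rb^N$ and the
cocycle $\sigma^N\vp$, which is even by the choice of $N$. Therefore
\[
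f^*\Delta=\kappa^*\phi^*\Delta=(\pi\kappa)^*\zeta^*\phi^*\Delta=0 .
\qedhere
\]
\end{proof}

The theorem is also stated in \cite[Section 5]{gor} on the level of
complexes. That form follows at once.

\begin{cor}
Represent the arrows of \eqref{square} by chain maps. Then the two
resulting maps $\Omega_*(G^{(\bullet)})\to CC^*(\Cc(P)\rtimes G)$ are
chain homotopic.
\end{cor}

\begin{proof}
They are maps of complexes of vector spaces, and by Theorem \ref{main}
they agree in cohomology.
\end{proof}

\begin{rem}
The superconnection method of \cite{gor} also produces a formula for
this homotopy, whereas the argument above shows only that it exists.
\end{rem}

\end{document}
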